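\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Quantum Cohomology of Bundles on $\PP^n$]{Two Invariants and Euclid's Algorithm: Quantum Cohomology of Projective Bundles on $\PP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{rem}{Remark}

\begin{document}
\subjclass[2020]{14N35 (Primary); 53D45, 14J45 (Secondary)}
\begin{abstract}
We show that the genus-zero axioms recover the quantum cohomology of the projectivisation of any vector bundle on $\PP^n$ from two Gromov--Witten invariants, both equal to $1$. This is optimal, and it removes all hypotheses from a reconstruction theorem of Strangeway. For a Fano bundle whose extremal rays give an integral basis of $H_2$, we show that the quantum relations are continuants, obtained by deforming Euclid's algorithm for the Chern polynomial. In a large range this gives closed formulas for the quantum cohomology ring and the $J$-function. We also prove that the condition on extremal rays is automatic in rank greater than $n+1$.
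\end{abstract}

\maketitle

\section{Introduction}
Let $E$ be a vector bundle of rank $r\geq2$ on $\PP^n$ and let $X=\PP(E)$. The bundle is called Fano when $X$ is. The cohomology ring of $X$ is generated by two divisor classes $p$ and $\xi$, and its relations depend only on the Chern classes of $E$. We ask how much more one must know in order to find the quantum cohomology, and what form the answer takes.

Strangeway \cite[Theorem~1]{Strangeway} treats Fano bundles satisfying two conditions: the primitive generators $A_1,A_2$ of the extremal rays form a basis of $H_2(X;\Z)$ ({\bfseries Assumption~1}), and $r+1+c_1(E)>0$ after normalisation ({\bfseries Assumption~2}). He reconstructs the small quantum cohomology from the two-point invariants of the fibre class $A_2$ and of all classes $kA_1$ of anticanonical degree at most $n+1$. The latter have to be supplied by geometry. He supplies them when the second contraction of $X$ is a projective bundle or a smooth blow-up.

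We show ({\bfseries Theorem~\ref{thm:two}}) that two invariants suffice, for every bundle $E$, Fano or not. One counts lines in a fibre and the other counts sections over a line, and both equal $1$. In fact we find all solutions of the axioms for which the fibre invariant is non-zero. They are the rescalings of the geometric solution, so one invariant is never enough.

We then solve the equations for Fano bundles, using Assumption~1 but not Assumption~2. Euclid's algorithm writes the two classical relations as continuants. We prove ({\bfseries Theorem~\ref{thm:euclid}}) that the quantum relations, and indeed the quantum differential operators, are the same continuants in deformed partial quotients. The first-order deformation is explicit, and the rest is fixed by a single identity: reversing the order of the partial quotients has the effect of shifting $\xi$. Often there are no higher terms, and we obtain closed formulas ({\bfseries Corollary~\ref{cor:closed}}). This happens in both of Strangeway's special cases, and whenever $-K_X\cdot A_1>(n+1)/3$.

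Whether Assumption~1 can fail is left open in \cite{Strangeway}. We prove ({\bfseries Theorem~\ref{thm:ray}}) that it holds if $r>n+1$, and also if every section over a line has anticanonical degree greater than $(n+1)/3$. In the second range the closed formulas are therefore unconditional. We do not settle the question outside these ranges. In the last section we recover by hand the differential operators of the Fano 9-fold which is the main example of \cite{Strangeway}.

Qin and Ruan \cite{QR} found the general shape of the quantum relations for certain Fano bundles, with undetermined coefficients; see also \cite{AM}. Split bundles are covered by Givental's mirror theorem \cite{Givental}. Fan \cite{Fan} proved that the Gromov--Witten theory of any projective bundle depends only on that of the base and on the Chern classes. Iritani and Koto \cite{IK} proved a mirror theorem and a decomposition theorem, which give algorithms in genus zero; see also \cite{HYZZ}. So it is already known that the Chern classes determine the invariants of $X$. Those theorems concern the geometric invariants, and do not say that the axioms admit no other solution. Moreover the mirror theorem takes as input the equivariant $J$-function of $E$, for which a closed formula is hard to find when $E$ is not split \cite[\S1.1]{IK}. The uniqueness statement and the formulas are what we add. We borrow from \cite{IK} the idea of treating $\xi$ as a parameter which the fibre Novikov variable shifts, but we do not use their theorems.

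\section{Notation and Assumptions}
We work over $\C$. The variety $\PP(E)$ parametrises lines in the fibres of $E$, and a class in $H^{2j}$ has degree $j$.

\subsection{Projective Bundles and Extremal Rays}
Let $p$ be the hyperplane class of $\PP^n$ and $\xi=c_1(\OO_{\PP(E)}(1))$. Write $c_i(E)=c_ip^i$ and set
\[
c=-c_1,\qquad d=n+1-c,\qquad e(x,\lambda)=\sum_{i=0}^{\min(n,r)}c_ix^i\lambda^{r-i}.
\]
Then
\[
H:=H^\bullet(X;\C)=\C[p,\xi]/\bigl(p^{n+1},e(p,\xi)\bigr),\qquad -K_X=dp+r\xi .
\]
We write $(k,l)$ for the class in $H_2(X;\Z)$ on which $p$ and $\xi$ have degrees $k$ and $l$. In this notation the hypotheses of \cite{Strangeway} read as follows.

\begin{ass}
$E$ is Fano, and has been twisted by a line bundle so that $\xi$ is nef but not ample.
\end{ass}

The extremal rays are then generated by $(1,0)$ and $(0,1)$. We have $0\leq c\leq n$, so $d\geq1$. We let $\Xi\colon X\to Y$ be the contraction defined by $\xi$.

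\begin{ass}
With this normalisation, $r+d>n$.
\end{ass}

Neither assumption is in force unless we say so.

\subsection{Gromov--Witten Invariants and their Axioms}
Let $(\cdot,\cdot)$ be the intersection pairing. The genus-zero two-point invariants define operators $G^X_{k,l}\in\End H$ by $(G^X_{k,l}\alpha,\beta)=\langle\alpha,\beta\rangle_{0,2,(k,l)}$.

By a \emph{system} we mean any family $G_{k,l}\in\End H$, indexed by the pairs of integers with $k\geq1$, or $k=0$ and $l\geq1$, such that:
\begin{enumerate}
\item[(A1)] $G_{k,l}$ is homogeneous of degree $1-kd-lr$;
\item[(A2)] $G_{k,l}(1)=0$;
\item[(A3)] the following two operators commute:
\[
M_p=p+\sum k\,q_1^kq_2^lG_{k,l},\qquad M_\xi=\xi+\sum l\,q_1^kq_2^lG_{k,l}.
\]
\end{enumerate}
By (A1) only finitely many $l$ occur for each $k$. We put $\deg q_1=d$ and $\deg q_2=r$.

The family $G^X$ is a system. Indeed (A1) and (A2) are the dimension and unit axioms. By the divisor axiom $M_p$ and $M_\xi$ are quantum multiplication by $p$ and $\xi$, so (A3) follows from associativity and commutativity.

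Write $c=l_0r+\rho$ with $0\leq\rho<r$. To a system we attach the numbers
\[
\nu_1=\bigl(G_{1,l_0}\,p^n,\;p^n\xi^{r-1-\rho}\bigr),\qquad
\nu_2=\bigl(G_{0,1}\,\xi^{r-1},\;p^n\xi^{r-1}\bigr).
\]
Twisting $E$ relabels the curve classes, but changes neither the axioms nor these numbers.

\section{Reconstruction from Two Invariants}

We first compute the input. Under positivity hypotheses on $E$ this is \cite[Lemmas~3.6 and~3.8]{QR}.

\begin{lem}\label{lem:input}
The system $G^X$ has $\nu_1=\nu_2=1$.
\end{lem}
\begin{proof}
Lines in fibres are unobstructed, and $\nu_2$ counts the lines through two points of $\PP^{r-1}$. So $\nu_2=1$.

For $\nu_1$, twist $E$ so that $l_0=0$. Let $L\subset\PP^n$ be a line. Then $\PP(E|_L)$ is cut out by a regular section of the convex bundle $\OO(p)^{\oplus(n-1)}$. By \cite{KKP}, its virtual class in degree $(1,0)$ pushes forward to that of $X$ capped with $c_2(\mathcal S)^{n-1}$, where $\mathcal S$ has fibre $H^0(C,\OO(p))$ at a stable map with domain $C$. This bundle is pulled back from $\overline M_{0,2}(\PP^n,1)$. On that space both $\ev_1^*p^n\,\ev_2^*p^n$ and $c_2(\mathcal S)^{n-1}\ev_1^*p\,\ev_2^*p$ are the class of a point. So we may take $n=1$.

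By deformation invariance we may then take $E=\OO^{\oplus(r-\rho)}\oplus\OO(-1)^{\oplus\rho}$. The curves of class $(1,0)$ are the sections given by trivial line subbundles. They are unobstructed and are parametrised by $\PP^{r-1-\rho}$, on which $\xi$ induces the hyperplane class. Hence $\nu_1=1$.
\end{proof}

\begin{lem}\label{lem:fibre}
In any system $G_{0,l}=0$ for $l\geq2$. The operator $G_{0,1}$ commutes with $p$, kills $1,\xi,\dots,\xi^{r-2}$ and sends $\xi^{r-1}$ to $\nu_2$.
\end{lem}
\begin{proof}
Setting $q_1=0$ in (A3) shows that each $G_{0,l}$ commutes with $p$. Its values on $1,\dots,\xi^{r-1}$ are then given by (A1).
\end{proof}

The next lemma says that the linearisation of (A3) has almost no solutions. Its trace argument is modelled on the usual recursion for the $R$-matrix of a semisimple Frobenius manifold (see \cite{Teleman}).

\begin{lem}[Rigidity Lemma]\label{lem:rigid}
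Let $\nu_2=1$, and put $M=\xi+q_2G_{0,1}$ and $\theta=q_2\,\partial/\partial q_2$. Let $k\geq1$, and let $G\in\End(H)[q_2^{\pm1}]$ be homogeneous of degree $1-kd$ with
\begin{equation}\label{eq:linear}
G(1)=0,\qquad [p,\theta G]=k[M,G].
\end{equation}
If $k=1$, suppose also that $G(p^n)\equiv0$ modulo $p$. Then $G=0$.
\end{lem}
\begin{proof}
Using the basis $1,\xi,\dots,\xi^{r-1}$ of $H$ over $H^\bullet(\PP^n)$, identify the vector space $\End H$ with the $r\times r$ matrices over $\C[x,y]/(x^{n+1},y^{n+1})$. Here $x^iy^jT$, for a constant matrix $T$, stands for the operator
\[
p^u\xi^v\longmapsto\delta_{u,n-j}\;p^i\,T(\xi^v).
\]
Composition with $p$ on the left and on the right become multiplication by $x$ and by $y$.

By Lemma~\ref{lem:fibre}, $M$ is linear over $H^\bullet(\PP^n)$ with matrix $\Lambda(p)$, where $\Lambda(x)=\Lambda_0+x\Lambda_1+\cdots$ is the companion matrix of the polynomial $e(x,\lambda)-q_2$ in $\lambda$. In particular
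\[
\Lambda_0^r=q_2,\qquad \det\Lambda_0=\pm q_2,\qquad \tr\Lambda_1=c.
\]
The second equation of \eqref{eq:linear} becomes
\begin{equation}\label{eq:xy}
(x-y)\,\theta G=k\bigl(\Lambda(x)G-G\Lambda(y)\bigr).
\end{equation}

Suppose that $G\neq0$, and expand $G=G_\sigma+G_{\sigma+1}+\cdots$ by degree in $x,y$, with $G_\sigma\neq0$. In degree $\sigma$, equation \eqref{eq:xy} says that $G_\sigma$ commutes with $\Lambda_0$. The commutant of $\Lambda_0$ over $\C[q_2^{\pm1}]$ is $\C[\Lambda_0^{\pm1}]$, and the operator $x^iy^j\Lambda_0^w$ has degree $i+j-n+w$. Hence
\[
G_\sigma=\varphi(x,y)\,\Lambda_0^w,\qquad w=n+1-kd-\sigma,
\]
with $\varphi\neq0$ homogeneous of degree $\sigma$.

Now multiply the degree $\sigma+1$ part of \eqref{eq:xy} by $\Lambda_0^{-w}$ and take the trace. The term $[\Lambda_0,G_{\sigma+1}]$ contributes nothing, and $\tr(\theta(\Lambda_0^w)\Lambda_0^{-w})=\theta\log\det\Lambda_0^w=w$. We find $(w-kc)(x-y)\varphi=0$. Since $c+d=n+1$,
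\begin{equation}\label{eq:resonance}
w-kc=-(k-1)(n+1)-\sigma,
\end{equation}
which vanishes only for $(k,\sigma)=(1,0)$.

If $(k,\sigma)=(1,0)$ then $\varphi$ is a constant and $G(p^n)\equiv\varphi\,\Lambda_0^c(1)\not\equiv0$ modulo $p$, contrary to hypothesis. Otherwise $(x-y)\varphi=0$. This says that $\varphi$, as an endomorphism of $H^\bullet(\PP^n)$, commutes with $p$. So it is multiplication by a non-zero class $\gamma p^{\sigma-n}$. Then $G(1)\equiv\gamma p^{\sigma-n}\Lambda_0^w(1)\not\equiv0$ modulo $p^{\sigma-n+1}$, contrary to \eqref{eq:linear}.
\end{proof}

\begin{theorem}\label{thm:two}
Let $E$ be any vector bundle of rank $r\geq2$ on $\PP^n$. Every system with $\nu_2\neq0$ is given by
\[
G_{k,l}=\nu_1^{\,k}\,\nu_2^{\,l-kl_0}\,G^X_{k,l}.
\]
In particular the small quantum cohomology of $X$ is determined by the ring $H$, the axioms {\rm(A1)--(A3)}, and the two invariants
\[
\langle p^n,\,p^n\xi^{r-1-\rho}\rangle_{0,2,(1,l_0)}=1,\qquad
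\langle\xi^{r-1},\,p^n\xi^{r-1}\rangle_{0,2,(0,1)}=1.
\]
The same is not true of the invariants of any one curve class.
\end{theorem}
\begin{proof}
The rescaling $G_{k,l}\mapsto u^kv^lG_{k,l}$, for $u\in\C$ and $v\in\C^*$, takes systems to systems. It multiplies $\nu_1$ by $uv^{l_0}$ and $\nu_2$ by $v$. By Lemma~\ref{lem:input} it is therefore enough to show that two systems $G',G''$ with $\nu_2=1$ and the same $\nu_1$ coincide.

They agree for $k=0$ by Lemma~\ref{lem:fibre}. Suppose they agree below some $k\geq1$, and put $G=\sum_lq_2^l(G'_{k,l}-G''_{k,l})$. Then (A2) and the coefficient of $q_1^k$ in (A3) give \eqref{eq:linear}. If $k=1$ then $G(p^n)$ has degree $c$, so modulo $p$ it is a multiple of $q_2^{l_0}\xi^\rho$. The multiple is the difference of the two values of $\nu_1$, which is zero. So $G=0$ by Lemma~\ref{lem:rigid}.

Finally, the invariants of a class $(k,l)$ are preserved by the positive-dimensional group $u^kv^l=1$, whereas only $u=v=1$ preserves $G^X$.
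\end{proof}

\begin{rem}
The proof is an algorithm: for each $k$ one solves a finite system of linear equations which has a unique solution. As $H$ is generated by divisors, the first reconstruction theorem of Kontsevich and Manin \cite{KM} then gives the genus-zero invariants with any number of marked points.
\end{rem}

\section{Euclid's Algorithm for Fano Bundles}
In this section $E$ satisfies Assumption~1.

\subsection{The Classical Data}
Run Euclid's algorithm on $x^{n+1}$ and $e(x,1)$, which are coprime, and homogenise. The result has the form
\begin{gather*}
f_0=x^{n+1},\qquad e=t_0f_1,\qquad f_s=1,\qquad f_{s+1}=0,\\
f_{i-1}=a_if_i-t_if_{i+1}\qquad(1\leq i\leq s).
\end{gather*}
Here $f_0,\dots,f_s$ and $a_1,\dots,a_s$ are homogeneous elements of $\C[x,\lambda]$, monic in $x$. Each of $t_0,\dots,t_{s-1}$ is a non-zero constant times a power of $\lambda$. We put $m_i=\deg a_i\geq1$, so that $\sum m_i=n+1$. We often omit $\lambda$ from the notation.

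Let $A_1,\dots,A_s$ be elements of a ring in which $\lambda$ is central. (We have no further use for $A_1,A_2$ as names of curve classes.) The \emph{continuant} $K(A_i,\dots,A_j)$ is the sum of all terms obtained from the ordered product $A_i\cdots A_j$ by replacing some disjoint adjacent pairs $A_uA_{u+1}$, possibly none, by $-t_u$. We write $K^\dagger$ for the same sum with every product taken in reverse order. Thus $f_i=K(a_{i+1},\dots,a_s)$. Put $g_i=K(a_1,\dots,a_{i-1})$, with $g_1=1$. Induction on $i$ gives the extended Euclidean identity
\begin{equation}\label{eq:bezout}
g_i\,e\equiv t_0\cdots t_{i-1}\,f_i\pmod{x^{n+1}}.
\end{equation}
Each of the two families
\begin{equation}\label{eq:bases}
x^jf_i,\qquad x^jg_i\qquad(1\leq i\leq s,\ 0\leq j<m_i)
\end{equation}
contains one monic polynomial of every degree $0,\dots,n$. So each is a $\C[\lambda]$-basis of the polynomials of degree at most $n$ in $x$.

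We need one more polynomial, a truncation of the hypergeometric factor of \cite{CG}. Choose integers $\mu_j$, almost all zero, with $[E^\vee]=\sum_{j\in\Z}\mu_j[\OO(j)]$ in $K(\PP^n)$. With $z=y-x$, put
\[
w_j=\prod_{i=0}^{j-1}(\lambda-jx-iz)\quad(j\geq0),\qquad
w_j=\prod_{i=j}^{-1}(\lambda-jx-iz)^{-1}\quad(j<0).
\]
Expand $W_0=\prod_jw_j^{\mu_j}=\lambda^c+\cdots$ in descending powers of $\lambda$, and let $W(x,y,\lambda)$ be its polynomial part. Let $\kappa$ be the coefficient of $y^n$ in $W$. Since $\deg W=c$, we have $\kappa=0$ unless $d=1$.

\subsection{The Quantum Differential Module}
On $\MM=H[q_1,q_2,z]$, graded with $\deg z=1$, we have the commuting operators
\[
D_1=zq_1\partial_{q_1}+M_p,\qquad D_2=zq_2\partial_{q_2}+M_\xi .
\]
The \emph{quantum differential operators} of $X$ are the polynomials in $q_1$, $q_2$, $z$, $D_1$, $D_2$ which annihilate $1\in\MM$. With $D_i$ read as $zq_i\partial_{q_i}$, they annihilate the small $J$-function \cite{Givental}. Put
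\[
q=q_1,\qquad D=D_1+\kappa q,\qquad\lambda=D_2,\qquad R=\C[q,z,\lambda].
\]
Then $\MM$ is a module over the graded algebra $\DD=\bigoplus_{j\geq0}R\,D^j$, in which $z$ and $\lambda$ are central and $Dq=q(D+z)$. The \emph{order} of an element of $\DD$ is its degree in $D$. Its \emph{reduction} is its image in $\DD/q\DD=\C[x,z,\lambda]$, where $D\mapsto x$. Ideals of $\DD$ are left ideals.

The first step is a version of the argument of Siebert and Tian \cite{ST}.

\begin{lem}\label{lem:cyclic}
We have $\MM=\DD\cdot1\cong\DD/(F_0)$ and $q_2=S\cdot1$, for homogeneous $F_0,S\in\DD$ with reductions $x^{n+1}$ and $e$. Here $F_0$ is monic of order $n+1$, and $S$ has order at most $n$. Moreover
\[
\DD/(F_0,S)\cong R[x]/(x^{n+1},e)\quad\text{as $R$-modules.}
\]
\end{lem}
\begin{proof}
Modulo $q$, the operator $D$ is multiplication by $p$. Lemmas~\ref{lem:input} and~\ref{lem:fibre} give $\lambda^j\cdot1\equiv\xi^j$ for $j<r$, and $e(D,\lambda)\cdot1\equiv q_2$. Hence $\MM/(q,z)\MM\cong\C[x,\lambda]/(x^{n+1})$. All the variables have positive degree, so by Nakayama's lemma the elements $D^j\cdot1$, $0\leq j\leq n$, generate $\MM$ over $R$. As $\MM$ is free over $\C[q,z]$, comparing Hilbert series shows that they are a basis. Expanding $D^{n+1}\cdot1$ and $q_2$ in this basis gives $F_0$ and $S$.

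Multiplication by $q_2$ commutes with $q,z,D$, and
\begin{equation}\label{eq:shift}
q_2\,\lambda=(\lambda-z)\,q_2 .
\end{equation}
So $q_2\MM=\DD S\cdot1$, and $\DD/(F_0,S)=\MM/q_2\MM=H[q,z]$. On this quotient $\lambda$ acts as the classical product with $\xi$, since the classes $(k,0)$ do not contribute to $M_\xi$.
\end{proof}

The last assertion forces Euclid's algorithm for $F_0$ and $S$ to take the same course as the classical one.

\begin{lem}[Division Lemma]\label{lem:division}
There are homogeneous $A_i\in\DD$ of degree $m_i$, with reductions $a_i$, such that
\[
F_0=K(A_1,\dots,A_s),\qquad S=t_0K(A_2,\dots,A_s).
\]
\end{lem}
\begin{proof}
Let $F,G\in\DD$ be homogeneous with reductions $f,g\in\C[x,\lambda]$, where $F$ is monic of order $\alpha$ and $G$ has smaller order. Call the pair \emph{good} if $\DD/(F,G)\cong R[x]/(f,g)$ as $R$-modules. Suppose it is good, and that $g=tf'$ with $f'$ monic and $t$ a non-zero constant times a power of $\lambda$. We claim that $G=tF'$, where $F'$ is monic and $(F,F')$ is good.

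Modulo $t$, the module $R[x]/(f,g)$ is free of rank $\alpha$ over $R/(t)$, and so is $\DD/(F)$. The surjection $\DD/(F,t)\to\DD/(F,G,t)$ is therefore an isomorphism. As $G$ has order less than $\alpha$, it follows that $G=tF'$. Now $F'$ is homogeneous with reduction $f'$, so it is monic of order $\deg f'$. Since $\DD/(F)$ is free over $R$, we have $t\cdot\bigl(\DD/(F,tF')\bigr)\cong\DD/(F,F')$. The same holds for $R[x]/(f,tf')$, and the claim follows.

By Lemma~\ref{lem:cyclic} the pair $(F_0,S)$ is good, so $S=t_0F_1$ with $(F_0,F_1)$ good. Suppose that $(F_{i-1},F_i)$ is a good pair of monic operators with reductions $f_{i-1},f_i$. Divide, to get $F_{i-1}=A_iF_i-G$. The reductions of $A_i$ and $G$ are $a_i$ and $t_if_{i+1}$. The pair $(F_i,G)$ generates the same ideal as before, so it is good. If $i<s$ the claim gives $G=t_iF_{i+1}$ and we continue. If $i=s$ then $F_s=1$ and $G=0$. The relations $F_{i-1}=A_iF_i-t_iF_{i+1}$ say that $F_i=K(A_{i+1},\dots,A_s)$.
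\end{proof}

\begin{lem}[Reversal Lemma]\label{lem:reversal}
These operators satisfy
\begin{equation}\label{eq:reversal}
K(A_1,\dots,A_s)\big|_{\lambda\mapsto\lambda-z}=K^\dagger(A_1,\dots,A_s).
\end{equation}
\end{lem}
\begin{proof}
Put $F_i^\dagger=K^\dagger(A_{i+1},\dots,A_s)$, so that $F_{i-1}^\dagger=F_i^\dagger A_i-t_iF_{i+1}^\dagger$. Then
\[
F_{i-1}^\dagger F_i-F_i^\dagger F_{i-1}=t_i\bigl(F_i^\dagger F_{i+1}-F_{i+1}^\dagger F_i\bigr),
\]
and the left side vanishes for $i=s$. Hence $F_0^\dagger F_1=F_1^\dagger F_0$, and so $F_0^\dagger$ annihilates $q_2=t_0F_1\cdot1$. Multiplication by $q_2$ is injective, so by \eqref{eq:shift} the annihilator of $q_2$ in $\DD$ is generated by $F_0|_{\lambda\mapsto\lambda-z}$. Both operators are monic of order $n+1$, so they are equal.
\end{proof}

To solve \eqref{eq:reversal} we need a scalar analogue of Lemma~\ref{lem:rigid}.

\begin{lem}\label{lem:leading}
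Let $k\geq1$ and $y=x+kz$. Let $P\in\C[x,y]((\lambda^{-1}))$ be non-zero and homogeneous of degree $n+1-kd$, with leading term $\varphi(x,y)\lambda^w$, and let $\sigma=\deg\varphi$. Suppose that $(k,\sigma)\neq(1,0)$ and
\begin{equation}\label{eq:difference}
e(y,\lambda)P(\lambda)\equiv e(x,\lambda)P(\lambda-z)\pmod{x^{n+1},y^{n+1}}.
\end{equation}
Then $\sigma\geq n$, and if $\sigma=n$ then $\varphi$ is a multiple of $h=\sum_{i=0}^nx^iy^{n-i}$.
\end{lem}
\begin{proof}
The coefficient of $\lambda^{r+w-1}$ in the difference of the two sides is $(w-kc)z\varphi$. By \eqref{eq:resonance} it follows that $(y-x)\varphi\in(x^{n+1},y^{n+1})$.
\end{proof}

\begin{theorem}\label{thm:euclid}
Let $E$ be a Fano bundle on $\PP^n$ satisfying Assumption~1.
\begin{enumerate}
\item There are unique homogeneous polynomials $b_i(x,y,\lambda)$ of degree $m_i-d$, zero when $m_i<d$, such that
\[
W=\sum_{i=1}^s g_i(y)\,b_i(x,y)\,f_i(x).
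\]
\item There are unique homogeneous $A_i\in\DD$ of degree $m_i$ which satisfy \eqref{eq:reversal} and
\[
A_i\equiv a_i(D)-q\,b_i(D,D+z)\pmod{q^2}.
\]
\item The left ideal of quantum differential operators of $X$ is generated by
\[
K(A_1,\dots,A_s)\qquad\text{and}\qquad t_0K(A_2,\dots,A_s)-q_2 .
\]
Setting $z=0$, $D=p+\kappa q_1$ and $\lambda=\xi$ gives a presentation of the small quantum cohomology ring as a quotient of $\C[p,\xi,q_1,q_2]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take the $A_i$ of Lemma~\ref{lem:division}. By \eqref{eq:shift}, every operator is congruent to an element of $\DD$ modulo the left ideal generated by $S-q_2$. So (3) holds for these $A_i$, by Lemma~\ref{lem:cyclic}. They satisfy \eqref{eq:reversal}. It remains to find their first-order terms, and to show that these determine the rest.

Write $A_i=a_i(D)-\sum_{k\geq1}q^kb_{i,k}(D)$. We regard $b_{i,k}$, which has degree $m_i-kd$, as a polynomial in $x$, $y=x+kz$ and $\lambda$. Put
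\[
P_k=\sum_ig_i(y)\,b_{i,k}\,f_i(x),\qquad P_k^\dagger=\sum_if_i(y)\,b_{i,k}\,g_i(x).
\]
Since $\deg b_{i,k}<m_i$ and \eqref{eq:bases} are bases, $P_k$ determines the $b_{i,k}$. The coefficient of $q^k$ in \eqref{eq:reversal} is an equation
\begin{equation}\label{eq:recursion}
P_k(\lambda-z)-P_k^\dagger(\lambda)=\Theta_k .
\end{equation}
Each term of $\Theta_k$ contains at least two factors $b_{i,k'}$, with distinct indices $i$ and with $k'<k$. By \eqref{eq:bezout} we have $e(y)P_k\equiv e(x)P_k^\dagger$ modulo $(x^{n+1},y^{n+1})$. So every solution of \eqref{eq:recursion} with right side zero satisfies \eqref{eq:difference}.

For $k\geq2$ we have $\deg P_k=n+1-kd<n$, so by Lemma~\ref{lem:leading} the only such solution is zero. Thus \eqref{eq:recursion} determines the $b_{i,k}$ from the lower terms. This is the uniqueness in (2).

We finish by showing that $P_1=W$. We have $\Theta_1=0$, so $P_1$ satisfies \eqref{eq:difference}. So does $W_0$, because
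\[
(\lambda-jy)\,w_j(\lambda)=(\lambda-jx)\,w_j(\lambda-z),\qquad
\prod_j(\lambda-jx)^{\mu_j}\equiv e(x,\lambda)\pmod{x^{n+1}}.
\]
Put $G_1=\sum_lq_2^lG^X_{1,l}$. The coefficient of $q$ in $F_0\cdot1=0$ reads
\begin{equation}\label{eq:first}
\sum_{j=0}^n(p+z)^j(G_1+\kappa)(p^{n-j})=P_1(p,p+z,\lambda)\cdot1,
\end{equation}
where $\lambda$ acts modulo $q$. Modulo $(p,z)$ the left side is $q_2^{l_0}\xi^\rho=\lambda^c\cdot1$, by Lemma~\ref{lem:input}. So $P_1$ and $W_0$ both have leading term $\lambda^c$. Lemma~\ref{lem:leading}, applied to $P_1-W_0$, now gives $P_1=W+\gamma h$ for a constant $\gamma$, which is zero unless $c=n$. If $c=n$, compare coefficients of $z^n$ in \eqref{eq:first}. By (A2) we get $\kappa=\kappa+\gamma$, so $\gamma=0$.
\end{proof}

\subsection{Special Cases}
The recursion \eqref{eq:recursion} stops once $kd>\max m_i$. In many cases it is not needed at all.

\begin{cor}\label{cor:closed}
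Let $E$ satisfy Assumption~1 and any one of the following:
\begin{enumerate}
\item[(a)] $m_i<2d$ for all $i$;
\item[(b)] only one of the $b_i$ is non-zero;
\item[(c)] $3d>n+1$;
\item[(d)] Assumption~2 holds, and $\dim(X\times_YX)-\dim X\leq2d-2$.
\end{enumerate}
Then $A_i=a_i(D)-q\,b_i(D,D+z)$ for all $i$, and the small $J$-function is
\[
J=e^{-\kappa q_1/z}\,q_1^{p/z}q_2^{\xi/z}\sum_{k,l\geq0}q_1^kq_2^l\,
\frac{\Psi_k(\xi+lz)}{\prod_{j=1}^le(p,\xi+jz)} .
\]
Here, with $p_j=p+jz$, the function $\Psi_k(\lambda)$ is the last entry of the vector
\[
T(p_k)^{-1}B(p_{k-1},p_k)\cdots T(p_1)^{-1}B(p_0,p_1)\,\bigl(f_1(p),\dots,f_s(p)\bigr)^{\mathsf T},
\]
where $B=\operatorname{diag}(b_1,\dots,b_s)$, and $T$ is the tridiagonal matrix with $T_{ii}=a_i$, $T_{i+1,i}=-1$ and $T_{i,i+1}=-t_i$.
\end{cor}
\begin{proof}
In case (a), $b_{i,k}$ has negative degree for $k\geq2$. In case (b), induction on $k\geq2$ gives $\Theta_k=0$ and hence $b_{i,k}=0$ for all $i$. In case (c), if some $m_i\geq2d$ then the other $m_j$ sum to less than $d$, so (a) or (b) holds.

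For (d), put $\delta=\dim(X\times_YX)-\dim X$, the defect of semismallness of $\Xi$. By \cite[Theorems~2.1.1 and~2.1.4, Remark~2.1.2]{dCM}, the graded $\C[\xi]$-module $H$ is a direct sum of modules $H_b$, $|b|\leq\delta$, such that $\xi$ satisfies hard Lefschetz on $H_b$ about the real degree $\dim X+b$.

On the other hand, \eqref{eq:bezout} and \eqref{eq:bases} show that $H$ is the direct sum of the cyclic modules generated by the $p^jf_i$, $0\leq j<m_i$, and that these have length
\[
\deg(t_0\cdots t_{i-1})=r+\deg g_i-\deg f_i .
\]
For $j=m_i-1$ such a module, if non-zero, is centred in real degree $\dim X+m_i-1$. Then $m_i\leq\delta+1<2d$. It is zero only if $i=1$ and $\deg f_1=r$, and then $m_1=n+1-r\leq d$ by Assumption~2. So (a) holds.

For the $J$-function, put $I=e^{\kappa q_1/z}J$. It is annihilated by the two operators of Theorem~\ref{thm:euclid}, with $D$ read as $zq_1\partial_{q_1}$. The second operator gives the terms with $k=0$. The series $\psi_i=F_iI$ satisfy $\psi_0=\psi_{s+1}=0$, $\psi_s=I$ and $A_i\psi_i=\psi_{i-1}+t_i\psi_{i+1}$. On coefficients of $q_1^k$ this reads $T(p_k)\psi^{(k)}=B(p_{k-1},p_k)\psi^{(k-1)}$. Finally $\det T(p_k)=p_k^{n+1}$ is invertible for $k\geq1$.
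\end{proof}

If $\Xi$ is a projective bundle or a smooth blow-up then $\delta=d-1$, so (d) covers the cases treated in \cite[Corollary~1]{Strangeway}. If $E$ is split, and the $\mu_j$ are the multiplicities of the summands of $E^\vee$, then $W=W_0$ is divisible by $f_1(x)$. So (b) holds, and we recover the toric formula of \cite{Givental}. Outside cases (a)--(d) we have no closed formula for the $b_{i,k}$, only the finite recursion \eqref{eq:recursion}.

\section{The Second Extremal Ray}
We turn to Assumption~1. Let $E$ be any Fano bundle. Twist it so that the least $\xi$-degree of a section of $X$ over a line of $\PP^n$ is zero. Then $E^\vee$ is nef on every line, $c\geq0$, and $d\geq1$ is the least anticanonical degree of a section over a line. If $\xi$ is nef then Assumption~1 holds, with this value of $d$. Qin and Ruan \cite[Lemma~2.2]{QR} treat the case where $E^\vee$ has an ample twist with $2c_1\leq n+1$.

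The following lemma uses Chern classes to bound complete families of curves, in the manner of Chang--Ran \cite{CR} and DeLand \cite{DeLand}.

\begin{lem}\label{lem:families}
Let $Z\subset\overline M_{0,0}(\PP^n,k)$ be a closed irreducible subvariety, all of whose points are maps from $\PP^1$ which are birational onto their images. Then $\dim Z\leq2n-2$. If $k=2$ then $\dim Z\leq n-2$, and if $k=3$ then $\dim Z\leq2n-3$.
\end{lem}
\begin{proof}
Let $\pi\colon U\to Z$ be the universal $\PP^1$-bundle, and $f\colon U\to\PP^n$ the universal map. Put $x=f^*p$ and $y=x-k\,c_1(T_\pi)$. In rational cohomology, symmetric polynomials in $x,y$ are classes on $Z$, and $\pi_*x^{j+1}=k\,h_j(x,y)$, where $h_j$ is the complete symmetric polynomial. In particular $h_n=h_{n+1}=0$, so we have a ring homomorphism
\[
H^\bullet(G(2,n+1))\longrightarrow H^\bullet(Z).
\]
The class $u=(x+y)/2$ is a positive multiple of $\pi_*x^2$. It is ample, because $Z$ maps injectively to the Chow variety. Hence $\dim Z\leq2n-2$, and in case of equality the homomorphism is non-zero in top degree.

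The bundle $\mathcal S=\pi_*f^*\OO(1)$ has Chern roots $(ix+(k-i)y)/k$, $0\leq i\leq k$, and there is a natural map $\OO_Z^{\,n+1}\to\mathcal S$.

If $k=2$ this map is onto, with kernel of rank $n-2$. Therefore
\[
0=h_{n-1}(x,u,y)=\sum_{j=0}^{n-1}u^{n-1-j}h_j(x,y).
\]
On a subvariety of dimension $n-1$ every term would be non-negative, as $x$ is nef, and the first would be positive. So $\dim Z\leq n-2$.

If $k=3$ the map has rank at least $3$ everywhere, since no image is a line. By Porteous' formula the Schur class $s_{(n-1,n-1)}(x,y,x',y')$ vanishes on $Z$, where $x'=(2x+y)/3$ and $y'=(x+2y)/3$. On the Grassmannian, $x,y$ and $3x',3y'$ are the Chern roots of globally generated bundles, namely the dual tautological bundle and its twist by $\OO(1)$. So there every term of
\[
s_{(n-1,n-1)}(x,y,x',y')=\sum_\eta s_\eta(x,y)\,s_{(n-1,n-1)/\eta}(x',y')
\]
is non-negative, and the term $\eta=(n-1,n-1)$ is the class of a point. The homomorphism is thus zero in top degree, and $\dim Z\leq2n-3$.
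\end{proof}

\begin{theorem}\label{thm:ray}
Let $E$ be a Fano bundle of rank $r$ on $\PP^n$, and let $d$ be the least anticanonical degree of a section over a line. If $r>n+1$ or $3d>n+1$, then the second extremal ray of $X$ is generated by a section over a line, and Assumption~1 holds.

Consequently Theorem~\ref{thm:euclid} applies to every Fano bundle with $r>n+1$, and Corollary~\ref{cor:closed} to every Fano bundle with $3d>n+1$.
\end{theorem}
\begin{proof}
Suppose that $\xi$ is not nef. By the cone theorem it is negative on a rational curve. So there is a map $f\colon\PP^1\to\PP^n$ such that $f^*E^\vee$ has a negative summand, that is, $H^1(f^*E^\vee\otimes\OO_{\PP^1}(-1))\neq0$. Let $k\geq2$ be the least degree of such a map. The negative summand gives a curve in $X$ of class $(k,l)$ with $l\leq-1$. As $X$ is Fano, $kd>r$.

Since $\chi(f^*E^\vee\otimes\OO_{\PP^1}(-1))=kc$, these maps form a degeneracy locus of codimension at most $kc+1$ among all maps of degree $k$. Modulo reparametrisation, a component $Z$ of this locus therefore has
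\[
\dim Z\geq(n+1)k+n-3-(kc+1)=kd+n-4.
\]
By the minimality of $k$, it contains no multiple covers. It is also closed in $\overline M_{0,0}(\PP^n,k)$. Indeed, if a stable map has reducible domain $C$, then every component has degree less than $k$, so $f^*E^\vee$ is nef on each. Hence $H^1(C,f^*E^\vee(-o))=0$ for a smooth point $o\in C$, and by semicontinuity the map is not a limit of points of $Z$.

Now apply Lemma~\ref{lem:families}. First, $r<kd\leq n+2$, so $r\leq n+1$. Next, $kd\geq3$ gives $\dim Z\geq n-1$, so $k\neq2$. If $k=3$ the lemma gives $3d\leq n+1$. If $k\geq4$ then $3d\leq kd-1\leq n+1$. So neither hypothesis of the theorem holds.
\end{proof}

\section{The Quantum Cohomology of a Fano 9-fold}
Let $E=\Omega^2_{\PP^4}(2)$. In \cite{Strangeway} the quantum differential operators of $X$ are obtained from two $30\times30$ matrices by a Gr\"obner basis computation. We derive them from Corollary~\ref{cor:closed}(c). Here $d=2$ and
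\[
e=\lambda^6-3x\lambda^5+5x^2\lambda^4-5x^3\lambda^3 .
\]
Euclid's algorithm gives $t_0=t_2=-5\lambda^3$, $t_1=\lambda^4/25$ and
\[
a_1=x^2+x\lambda+\tfrac25\lambda^2,\qquad a_2=x^2+x\lambda+\tfrac{13}5\lambda^2,\qquad a_3=x-2\lambda .
\]
The Koszul complex gives $[E^\vee]=10[\OO]-5[\OO(-1)]+[\OO(-2)]$. So $W$ is the polynomial part of $(\lambda+y)^5/\bigl((\lambda+x+y)(\lambda+2y)\bigr)$, namely
\begin{align*}
W&=\lambda^3+(2y-x)\lambda^2+(x^2-xy+2y^2)\lambda-x^3-xy^2\\
&=-f_1(x)-a_1(y)f_2(x).
\end{align*}
Thus $b_1=b_2=-1$ and $b_3=0$. The whole quantum deformation consists in adding $q_1$ to the first two partial quotients. Expanding the continuants, we find the generators
\begin{gather*}
D_1^5-q_1W(D_1,D_1+z,D_2)+q_1^2(D_1-2D_2),\\
e(D_1,D_2)-5q_1D_2^3(D_1-2D_2)-q_2 .
\end{gather*}
These are the operators $\Delta_4$ and $-\Delta_3$ of \cite{Strangeway}. Theorem~\ref{thm:euclid} shows that they generate the ideal by themselves.

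At $z=1$, the coefficient of $q_1^kq_2^l$ in the identity component of $J$ is therefore $u_k/(k!^5\,l!^6)$, where $u_k$ is the $k\times k$ tridiagonal determinant given by $u_0=1$ and
\[
u_k=W(k-1,k,l)\,u_{k-1}+(k-1)^5(2l+2-k)\,u_{k-2}.
\]
For $k=l=1$ and $k=l=2$ we get $u_k/k!^3=5$ and $73$, the first of the Ap\'ery numbers observed in \cite{Strangeway}.

\end{document}
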